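\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\diam}{\operatorname{diam}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{An Inverse Theorem for Persistence Barcodes\\ of Gaussian Kernel Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
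\maketitle

\begin{abstract}
We show that the persistence barcode of the Gaussian kernel density of a generic point cloud determines the cloud up to isometry as soon as it has more endpoints than the cloud has degrees of freedom. For clouds of at least three points, with $r$ degrees of freedom and $N$ finite endpoints, the differential of the barcode has rank $\min(N,r)$, the fiber has dimension $r-N$ if $N\le r$, and any $r+1$ endpoints determine the cloud if $N>r$. In particular, a generic planar cloud is determined among all finite planar clouds by one degree-$0$ barcode, at any sufficiently small bandwidth. In every dimension, a sample from any density is determined with high probability by its barcode at one bandwidth of the order of the spacing between points. The proof combines the differential calculus on barcodes with Ax's theorem on the exponential function.

\medskip
\noindent 2020 \textit{Mathematics Subject Classification}: 55N31, 62R40, 12H05
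\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

The differential calculus of Leygonie, Oudot and Tillmann~\cite{LOT} makes it possible to run gradient descent on compositions
\[
\M\xrightarrow{\quad B\quad} Bar \xrightarrow{\quad V\quad}\R ,
\]
where $\M$ is a parameter space and $Bar$ is the space of barcodes. One of the problems that led to it is \emph{point cloud inference}~\cite{GHO}. There $\M$ is a space of point clouds, $V$ is the distance to an observed barcode, and the aim is to recover the cloud that was observed. Gradient methods converge to critical points of such losses~\cite{CCG}. Whether they can recover the cloud depends on two further questions: what is the rank of the differential of $B$, and does the barcode determine the cloud up to isometry?

For the \v Cech and Rips filtrations, the second answer is negative on open sets of clouds. A planar cloud of $n$ points has $2n-3$ degrees of freedom, but if it is close enough to a line, then its barcode records only $n-1$ distances.

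We consider another standard filtration, by the superlevel sets of the Gaussian kernel density~\cite{FLR,PWZ}. For a cloud $P=(p_1,\dots,p_n)$ in $\R^d$ and a bandwidth $\sigma>0$, put $t=1/(2\sigma^2)$ and
\begin{equation}\label{eq:fg}
f_{P,t}(x)=\sum_{i=1}^n e^{-t|x-p_i|^2},\qquad g_{P,t}(x)=-\frac1t\log f_{P,t}(x).
\end{equation}
The superlevel sets of $f_{P,t}$ are the sublevel sets of $g_{P,t}$, and the barcodes of the two functions carry the same information. The barcode of $g_{P,t}$ is within $(\log n)/t$ of the \v Cech barcode, indexed by squared radius. We answer both questions for this filtration. In the plane, an arbitrarily small amount of smoothing turns out to make the barcode a complete invariant of generic clouds.

\subsection{Related work}

Inverse problems in persistence are surveyed by Oudot and Solomon~\cite{OS}. For functions, the fibers of the persistence map are typically large, and their structure is studied in~\cite{Curry,LT}. Injectivity is usually obtained by using many barcodes, such as those of height functions in many directions~\cite{CMT} or those of many subsets of a cloud~\cite{SWB}.

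For one filtration of a point cloud, Smith and Kurlin~\cite{SK} construct large families with identical or trivial degree-$1$ persistence. The closest positive results are due to Beers, Harrington, Leygonie, Lim and Theran~\cite{BHL}. They show that a generic cloud is determined by its Rips barcode if an associated graph is globally rigid. For the \v Cech barcode they characterize local identifiability by the rigidity of a hypergraph. These conditions fail on open sets of clouds, including the nearly collinear ones above. We know of no earlier result in which a single barcode determines almost every planar cloud.

Unlabelled distances determine generic configurations~\cite{BK,GTT}, and the first step of our injectivity proof is modelled on Connelly's observation that a generic framework shares its stresses with all equivalent frameworks~\cite{Connelly}. General identifiability theorems, such as Sontag's~\cite{Sontag}, concern measurements taken at generic, known locations. They do not apply here, since a barcode lists values at unknown critical points that the cloud itself determines.

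Our main tool is Ax's theorem~\cite{Ax}. Am\'endola and Rodriguez~\cite{AR} recently applied it to Gaussian mixtures, to prove that a fixed mixture has finitely many modes. We apply it to critical points regarded as functions of the cloud.

\subsection{Contributions and outline of the paper}

After the preliminaries of Section~\ref{sec:prelim}, we study in Section~\ref{sec:calculus} the weights $e^{-t|x-p_i|^2}$ that the data points receive at a critical point $x$. We prove that the weights at any number of distinct critical points are algebraically independent over the coordinates of the cloud (Proposition~\ref{prop:indep}).

Section~\ref{sec:inverse} contains the main result, Theorem~\ref{thm:main}. Consider clouds of $n\ge 3$ points in $\R^d$. They have $r$ degrees of freedom up to isometry, where $r=nd-\binom{d+1}{2}$ if $n>d$. Fix any finite set of bandwidths, possibly a single one, and let $N$ be the total number of finite endpoints in the resulting barcodes. For an open dense set of clouds, of full measure:
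\begin{itemize}
\item the differential of the barcode valued map has rank $\min(N,r)$;
\item if $N\le r$, the fiber has dimension $r-N$ modulo isometry, and is finite if $N=r$;
\item if $N>r$, any $r+1$ endpoints determine the cloud up to isometry, among all clouds with at most $n$ points.
\end{itemize}
The competing clouds need not be generic, and neither the pairing of the endpoints nor their homology degrees are used. The criterion is checked by counting the bars of the observed barcode. The theorem also holds within constrained families, such as clouds on an algebraic submanifold, with the smaller value of $r$ of the family.

In Section~\ref{sec:small} we show that $N>r$ in natural situations. A generic cloud in $\R^d$ is determined among all finite clouds by its degree-$0$ barcodes at $\lceil d/2\rceil$ small bandwidths, so by one barcode in the plane (Theorem~\ref{thm:small}). A sample of size $n$ from any density on $\R^d$ is determined, with probability exponentially close to one, by its barcode at any one bandwidth $\sigma\le cn^{-1/d}$. The same holds for samples on an algebraic submanifold, in terms of its intrinsic dimension (Theorem~\ref{thm:random}).

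Section~\ref{sec:inference} returns to point cloud inference. We obtain a Lipschitz bound for the inverse at each generic cloud with $N>r$, and local linear convergence of gradient descent.

\section{Preliminary notions}\label{sec:prelim}

Homology is taken over a fixed field. A subset of a manifold is called \emph{generic} if it contains an open dense set whose complement has measure zero.

\subsection{Families of point clouds}

A \emph{cloud} is a tuple $P=(p_1,\dots,p_n)\in(\R^d)^n$, with repetitions allowed. Two clouds are \emph{congruent} if they differ by an isometry of $\R^d$ and a relabelling. We write $D(P)=(D_{ij}(P))_{i<j}$ for the squared distances $|p_i-p_j|^2$. Two clouds are congruent exactly when these vectors agree after a relabelling. We will use the identities
\begin{equation}\label{eq:gram}
\Big|\sum_i b_ip_i\Big|^2=-\sum_{i<j}b_ib_jD_{ij},
\qquad
\sum_i \bar w_i\Big|p_i-\sum_j \bar w_jp_j\Big|^2=\sum_{i<j}\bar w_i\bar w_jD_{ij},
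\end{equation}
which hold when $\sum_i b_i=0$ and $\sum_i\bar w_i=1$. A manifold or a map is \emph{Nash} if it is semi-algebraic and analytic.

\begin{definition}\label{def:family}
An \emph{admissible family} is a Nash map $P:\M\to(\R^d)^n$, with $\M$ a connected Nash manifold and $n\ge3$, such that the functions $1$ and $D_{ij}\circ P$, $i<j$, are linearly independent over $\R$. Its number of \emph{degrees of freedom} is $r=\dim D(P(\M))$, the generic rank of $D\circ P$.

A \emph{comparison class} for the family is a semi-algebraic set $\cQ\subseteq\bigsqcup_{1\le m\le n}(\R^d)^m$ with $\dim D(\cQ)\le r$.
\end{definition}

The image $P(\M)$ is always a comparison class.

\begin{example}[Clouds on a manifold]\label{ex:manifold}
Let $X\subseteq\R^d$ be a connected Nash submanifold of dimension $k\ge1$, and let $n\ge3$. The inclusion of $X^n$ is an admissible family with $r\le kn$. To see this, suppose that $\sum_{i<j}\mu_{ij}D_{ij}$ is constant on $X^n$. Fix two points of $X$, and place $p_i$ at the first if $i\in I$ and at the second otherwise. The case $I=\emptyset$ shows that the constant is zero. The cases $I=\{i\}$, $\{j\}$ and $\{i,j\}$ then give $\mu_{ij}=0$.

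For $X=\R^d$ we have $r=nq-\binom{q+1}{2}$ with $q=\min(d,n-1)$, and the set of all clouds with at most $n$ points is a comparison class.
\end{example}

\subsection{Definable sets}

By \emph{definable} we mean definable with parameters in the real field with exponentiation. This structure is o-minimal~\cite{Wilkie}, and it has analytic cell decomposition~\cite{vdDM}. Thus a definable map is analytic on each cell of a finite partition of its domain into analytic cells. We also use definable choice and the dimension formula for the fibers of a definable map~\cite{vdD}. All our genericity statements come from the following alternative.

\begin{lemma}\label{lem:alternative}
Let $Z\subseteq\M\times\R^l$ be definable. Either the fiber $Z_\theta$ is empty for generic $\theta\in\M$, or $Z$ contains the graph of an analytic map defined on a non-empty open subset of $\M$.
\end{lemma}

\begin{proof}
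If the projection of $Z$ to $\M$ has empty interior, then its closure has dimension less than $\dim\M$. Otherwise, a definable section of the projection is analytic on some open cell.
\end{proof}

\subsection{Density barcodes}

Write $w_i=e^{-t|x-p_i|^2}$ and $\bar w_i=w_i/\sum_jw_j$. With $\rho_P(x)=\min_i|x-p_i|^2$, we have
\begin{equation}\label{eq:basic}
\rho_P-\frac{\log n}{t}\le g_{P,t}\le\rho_P,
\qquad
\tfrac12\nabla g_{P,t}(x)=x-\sum_i\bar w_ip_i .
\end{equation}
So $g_{P,t}$ is proper and bounded below, and its critical points lie in the convex hull of $P$. Being definable, it has finitely many critical values and triangulable sublevel sets. It therefore has finite sublevel set barcodes. We denote their tuple, over all homology degrees, by $B_t(P)$. For a finite non-empty set $T\subset(0,\infty)$ we put $B_T(P)=(B_t(P))_{t\in T}$. The largest bottleneck distance between corresponding components is written $d_\infty$.

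An \emph{endpoint} of $B_T(P)$ is a pair $(t,v)$, where $t\in T$ and $v$ is a finite endpoint of an off-diagonal interval of $B_t(P)$. Such a $v$ is always a critical value of $g_{P,t}$. If $g_{P,t}$ is Morse with distinct critical values, then its critical points are in bijection with these finite endpoints. The proof in \cite[Proposition~2.14]{LOT} applies because the sublevel sets are compact.

Following~\cite{LOT}, a \emph{local lift} of a barcode valued map is a locally defined map to Euclidean space whose coordinates, paired in a fixed way, are the finite endpoints of the intervals. The differential of the barcode valued map is that of a lift.

\begin{lemma}\label{lem:lift}
The map $P\mapsto B_t(P)$ is continuous for $d_\infty$. Near a cloud at which $g_{P,t}$ is Morse with distinct critical values, the critical points are analytic functions of $P$, and the critical values form an analytic local lift of $B_t$.
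\end{lemma}

\begin{proof}
Locally in $P$, some constant $C$ exceeds all critical values. The function $\min(g_{P,t},C)$ has the same barcodes as $g_{P,t}$, and depends continuously on $P$ in the supremum norm. The Stability Theorem~\cite{CSGO} gives continuity. The rest is as in~\cite[Theorem~6.1]{LOT}. The critical points stay in a compact set, so the implicit function theorem tracks all of them. Since their values are distinct, continuity in $d_\infty$ keeps the pairing and the degrees locally constant.
\end{proof}

\subsection{K\"ahler differentials and Ax's theorem}\label{sec:ax}

Let $U\subseteq\M$ be a connected open set with Nash coordinates $\theta_1,\dots,\theta_M$. Let $\cO$ be the ring of real analytic functions on $U$ and $K$ its field of fractions. Let $K_0\subseteq K$ be the subfield of elements algebraic over $\R(\theta_1,\dots,\theta_M)$. It contains the Nash functions.

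We denote by $\Omega$ the $K$-vector space of K\"ahler differentials of $K$ over $\R$, and by $\dd:K\to\Omega$ the universal derivation. Elements of $K$ are algebraically independent over $\R$ if and only if their differentials are linearly independent over $K$. In particular, $h\in K_0$ if and only if $\dd h$ lies in the span $H$ of $\dd\theta_1,\dots,\dd\theta_M$. Ordinary differentiation induces a $K$-linear map
\[
\operatorname{ev}:\Omega\to K^M,\qquad \dd h\mapsto\nabla h=(\partial h/\partial\theta_1,\dots,\partial h/\partial\theta_M),
\]
which is injective on $H$.

The derivation $\dd$ obeys the algebraic rules of calculus, but not the chain rule for the exponential. For $h\in\cO$ the defect is
\[
\omega(h)=e^{-h}\,\dd(e^h)-\dd h\in\Omega .
\]
The map $\omega$ is $\Q$-linear, vanishes on constants, and takes values in the kernel of $\operatorname{ev}$. We need Ax's theorem in the following form, and we recall his argument.

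\begin{lemma}[Ax~\cite{Ax}]\label{lem:ax}
Let $h_1,\dots,h_l\in\cO$ be linearly independent over $\Q$ modulo constants. Then $\omega(h_1),\dots,\omega(h_l),\dd\theta_1,\dots,\dd\theta_M$ are linearly independent over $K$. In particular, the map
\[
K\otimes_\Q(\cO/\R)\to\Omega,\qquad s\otimes h\mapsto s\,\omega(h),
\]
is injective.
\end{lemma}

\begin{proof}
Applying $\operatorname{ev}$ shows that a relation cannot involve the $\dd\theta_j$. Take a shortest relation $\sum_\nu s_\nu\omega(h_\nu)=0$, with one coefficient equal to $1$. Each partial derivative $\partial$ acts on $\Omega$ by the Lie derivative $s\,\dd h\mapsto(\partial s)\dd h+s\,\dd(\partial h)$, which kills every $\omega(h)$. Hence $\sum_\nu(\partial s_\nu)\omega(h_\nu)=0$. This relation is shorter, so all $s_\nu$ are real constants.

Write $s_\nu=\sum_j m_{\nu j}\gamma_j$, with integers $m_{\nu j}$ and $\Q$-linearly independent reals $\gamma_j$. Put $z_j=\exp(\sum_\nu m_{\nu j}h_\nu)$ and $y=\sum_\nu s_\nu h_\nu$. Then $\sum_j\gamma_j\,\dd z_j/z_j=\dd y$. By~\cite[Proposition~4]{Ros}, an identity of this form with $\Q$-linearly independent constants $\gamma_j$ forces each $z_j$ to be algebraic over $\R$. So each $z_j$ is constant, contrary to the independence of the $h_\nu$.
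\end{proof}

\section{Differential calculus along critical points}\label{sec:calculus}

Throughout this section and the next, $P:\M\to(\R^d)^n$ is an admissible family with $r$ degrees of freedom, and $U$ is as in Section~\ref{sec:ax}. We regard $p_i$ and $D_{ij}$ as functions on $U$. By analyticity, $1$ and the $D_{ij}$ remain linearly independent there.

\begin{definition}
A \emph{critical branch} of $P$ over $U$ is a pair $(t,x)$, where $t>0$ is a constant and $x:U\to\R^d$ is an analytic map such that $x(\theta)$ is a critical point of $g_{P(\theta),t}$ for every $\theta\in U$.
\end{definition}

Given critical branches $(t_a,x_a)$, we write
\begin{equation}\label{eq:notation}
u_{ai}=-t_a|x_a-p_i|^2,\qquad w_{ai}=e^{u_{ai}},\qquad c_a=\sum_iw_{ai},
\qquad\text{so that}\qquad x_a=\frac1{c_a}\sum_iw_{ai}p_i .
\end{equation}
The corresponding critical value of $g_{P,t_a}$ is $-t_a^{-1}\log c_a$.

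\subsection{The differential of a critical value}

\begin{lemma}\label{lem:diff}
For each critical branch, the following identity holds in $\Omega$:
\begin{equation}\label{eq:diff}
\dd c_a=\alpha_a+\sum_iw_{ai}\,\omega(u_{ai}),
\qquad\text{where}\qquad
\alpha_a=-\frac{t_a}{c_a}\sum_{i<j}w_{ai}w_{aj}\,\dd D_{ij}.
\end{equation}
In particular $\nabla c_a=\operatorname{ev}(\alpha_a)$. The same is true for critical branches of any analytic map $U\to(\R^d)^m$.
\end{lemma}

\begin{proof}
Drop the index $a$. We have $\dd w_i=w_i\omega(u_i)+w_i\,\dd u_i$. Since $\sum_iw_i(x-p_i)=0$, the terms in $\dd x$ cancel from $\sum_iw_i\,\dd u_i$, which equals
\[
2t\sum_iw_i\langle x-p_i,\dd p_i\rangle
=\frac{2t}{c}\sum_{i,j}w_iw_j\langle p_j-p_i,\dd p_i\rangle=\alpha .\qedhere
\]
\end{proof}

The term $\alpha_a$ gives the usual differential of the barcode. Ordinary differentiation does not see the second term, which is what will allow us to compare two distant clouds.

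\subsection{Independence of the weights}

\begin{proposition}\label{prop:indep}
Let $(t_a,x_a)$, $1\le a\le N$, be distinct critical branches. Then the $Nn$ functions $u_{ai}$ are linearly independent over $\Q$ modulo constants, and the $Nn$ weights $w_{ai}$ are algebraically independent over $K_0$.
\end{proposition}

\begin{proof}
Let $\Lambda\subseteq\Q^{N\times n}$ be the space of arrays $\lambda$ such that $\sum\lambda_{ai}u_{ai}$ is constant, and let $L=\Lambda^\perp\subseteq\R^{N\times n}$. The $u_{ai}$ generate a free abelian subgroup of $\cO/\R$. Choose integer combinations $h_1,\dots,h_l$ of them that form a basis. Then $u=u^0+Ah$ for a constant array $u^0$ and an integer matrix $A$, and $L=A\R^l$.

By~\eqref{eq:notation}, the $u_{ai}$ belong to the field $K_0(e^{h_1},\dots,e^{h_l})$, and so do the $h_\nu$. The forms $\omega(h_\nu)$ therefore lie in the span of $H$ and the $\dd(e^{h_\nu})$. By Lemma~\ref{lem:ax} this span has dimension $M+l$. Hence
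\begin{equation}\label{eq:free}
e^{h_1},\dots,e^{h_l}\text{ are algebraically independent over }K_0 .
\end{equation}
It remains to prove that $\Lambda=0$, for then we may take the $u_{ai}$ themselves as the basis. For $\xi\in\R^{N\times n}$, let $\bar w_a(\xi)\in\R^n$ have coordinates $e^{\xi_{ai}}/\sum_je^{\xi_{aj}}$. We prove three assertions in turn:
\begin{enumerate}
\item[(i)] for all $\lambda\in\Lambda$, $\xi\in L$ and $y\in\R^n$,
\begin{equation}\label{eq:star}
\sum_{a,i}t_a\lambda_{ai}\big(\langle\bar w_a(\xi),y\rangle-y_i\big)^2=0;
\end{equation}
\item[(ii)] for all $\eta\in\R^n$, the array $(t_a\eta_i)_{a,i}$ belongs to $L$;
\item[(iii)] $\Lambda=0$.
\end{enumerate}

\medskip\noindent\textbf{Proof of assertion (i).}
Let $\lambda\in\Lambda$. For some constant $\kappa$, the equation
\begin{equation}\label{eq:relation}
\sum_{a,i}t_a\lambda_{ai}\Big|\sum_j\bar w_{aj}(\xi)p_j(\theta)-p_i(\theta)\Big|^2=\kappa
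\end{equation}
holds when $\xi=u(\theta)$. This is a rational relation over $K_0$ among the $e^{h_\nu}$. By~\eqref{eq:free} it remains true when the $e^{h_\nu}$ are replaced by arbitrary positive numbers. So~\eqref{eq:relation} holds for all $\theta\in U$ and all $\xi\in u^0+L$.

By~\eqref{eq:gram}, the left side is $\sum_{i<j}\mu_{ij}(\xi)D_{ij}(\theta)$, with coefficients $\mu_{ij}(\xi)$ that do not depend on the cloud. Admissibility gives $\kappa=0$ and $\mu_{ij}(\xi)=0$. Since $\kappa=0$ for every $\lambda\in\Lambda$, we have $u(\theta)\in L$ for all $\theta$, and thus $u^0+L=L$. Since the $\mu_{ij}(\xi)$ vanish, \eqref{eq:relation} holds for every cloud. For the cloud $y_1,\dots,y_n$ on a line it is~\eqref{eq:star}.

\medskip\noindent\textbf{Proof of assertion (ii).}
In~\eqref{eq:star}, take $\xi=0$ and $y=\mathbf e_j-\mathbf e_k$, a difference of two standard basis vectors. Then $\langle\bar w_a(0),y\rangle=0$, and we obtain (ii) for $\eta=\mathbf e_j+\mathbf e_k$. These vectors span $\R^n$ because $n\ge3$.

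\medskip\noindent\textbf{Proof of assertion (iii).}
Choose $\theta_0\in U$ at which the pairs $(t_a,x_a(\theta_0))$ are distinct. If $a\ne b$ and $t_a=t_b$, then the vectors $w_a(\theta_0)$ and $w_b(\theta_0)$ are not proportional, by~\eqref{eq:notation}. Put
\[
W_{ai}=w_{ai}(\theta_0)e^{t_a\eta_i},\qquad \gamma_a=\frac{W_{a2}+\dots+W_{an}}{W_{a1}} .
\]
We can therefore fix $\eta\in\R^n$ such that $\gamma_a\ne\gamma_b$ whenever $a\neq b$ and $t_a=t_b$.

For real $\zeta$, the array with rows $u_a(\theta_0)+t_a(\eta+\zeta\mathbf e_1)$ lies in $L$. At this array,
\[
\bar w_a=\frac{(W_{a1}e^{t_a\zeta},W_{a2},\dots,W_{an})}{W_{a1}(e^{t_a\zeta}+\gamma_a)} .
\]
This is meromorphic in $\zeta\in\C$. Its poles are simple, and are the points $(\log\gamma_a+q\pi\sqrt{-1})/t_a$ with $q$ an odd integer. By analytic continuation, \eqref{eq:star} holds for complex $\zeta$. We expand it as
\[
\sum_at_a\Big[\Big(\sum_i\lambda_{ai}\Big)\langle\bar w_a,y\rangle^2-2\langle\bar w_a,y\rangle\langle\lambda_a,y\rangle+\sum_i\lambda_{ai}y_i^2\Big]=0 .
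\]
Suppose that $\lambda\ne0$. Among the indices with non-zero row $\lambda_a$, choose one with $t_a$ maximal, and let $\zeta^*=(\log\gamma_a+\pi\sqrt{-1})/t_a$. No other term of the sum has a pole at $\zeta^*$. Indeed, if $t_b<t_a$ then the imaginary part of $\zeta^*$ is too small, and if $t_b=t_a$ then the real parts differ.

Let $z\in\C^n\setminus\{0\}$ be the residue of $\bar w_a$ at $\zeta^*$. Choose $y\in\R^n$ with $\langle z,y\rangle\ne0$ and $\langle\lambda_a,y\rangle\ne0$. The term of index $a$ has a double pole at $\zeta^*$ if $\sum_i\lambda_{ai}\ne0$, and a simple pole otherwise. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:morse}
A critical branch cannot be degenerate at every point of $U$. If two branches are distinct, then their functions $c_a$ are distinct.
\end{corollary}

\begin{proof}
Along a branch $(t,x)$, the Hessian of $\frac12g_{P,t}$ is $I-2t\sum_i\bar w_i(p_i-x)(p_i-x)^{\mathsf T}$, where $x=\sum_i\bar w_ip_i$. Its determinant is a rational function of $w$ over $K_0$ that equals $1$ at $w=\mathbf e_1$. By Proposition~\ref{prop:indep} it is non-zero in $K$. The second statement is immediate from the same proposition.
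\end{proof}

\subsection{Linear relations between the differentials}

Let $E\subseteq H$ be the $K$-span of the $\dd D_{ij}$. Since $\operatorname{ev}$ is injective on $H$, the dimension of $E$ is the generic rank $r$ of $D\circ P$. Every $\alpha_a$ belongs to $E$.

\begin{proposition}\label{prop:stress}
The forms $\alpha_a$ of any $r$ or fewer distinct critical branches are linearly independent over $K$. For $r+1$ distinct branches, there is a non-trivial relation $\sum_as_a\alpha_a=0$, unique up to a factor in $K$, and the $(r+1)n$ elements $s_aw_{ai}$ are linearly independent over $\R$.
\end{proposition}

\begin{proof}
Choose a basis of $E$ among the $\dd D_{ij}$. The others have coordinates in $K_0$, because the $\nabla D_{ij}$ have entries in $K_0$. In this basis, the coordinates of $\sum_{i<j}W_iW_j\,\dd D_{ij}$ are polynomials $R_1,\dots,R_r\in K_0[W_1,\dots,W_n]$. They have degree at most one in each variable. They are linearly independent over $K_0$, as each contains a monomial that occurs in no other.

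For $l\le r$, the determinant $\det(R_j(W^{(a)}))_{a,j\le l}$, in $l$ separate sets of variables, is then a non-zero polynomial. This follows by induction on $l$, expanding along the last row. By Proposition~\ref{prop:indep}, it remains non-zero when we substitute the weights of $l$ distinct branches. This proves the first statement.

For $r+1$ branches, Cramer's rule gives $s_a=c_a\Delta_a/t_a$ up to a common factor, where $\Delta_a=\pm\det(R_j(w_b))_{b\ne a,\,j\le r}$ is non-zero. Suppose that $\sum_{a,i}\lambda_{ai}s_aw_{ai}=0$ with real $\lambda_{ai}$, that is,
\[
\sum_a\frac{\Delta_a}{t_a}\Big(\sum_jw_{aj}\Big)\Big(\sum_j\lambda_{aj}w_{aj}\Big)=0 .
\]
By Proposition~\ref{prop:indep} this is an identity of polynomials over $K_0$. The variable $w_{ai}$ does not occur in $\Delta_a$, and has degree at most one in every other $\Delta_b$. So the coefficient of $w_{ai}^2$ is $\lambda_{ai}\Delta_a/t_a$, and $\lambda_{ai}=0$.
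\end{proof}

\section{The inverse theorem}\label{sec:inverse}

Fix a comparison class $\cQ$ for the family $P$.

\subsection{Analytic families with common critical values}

\begin{theorem}[Rigidity of critical values]\label{thm:rigid}
Let $(t_a,x_a)$, $0\le a\le r$, be distinct critical branches of $P$ over $U$. Let $Q:U\to(\R^d)^m$ be an analytic map with values in $\cQ$. Suppose that $Q$ has critical branches $(t_a,x'_a)$ with
\[
f_{Q,t_a}(x'_a)=f_{P,t_a}(x_a)\quad\text{on }U,\qquad 0\le a\le r .
\]
Then $Q(\theta)$ is congruent to $P(\theta)$ for every $\theta\in U$.
\end{theorem}

\begin{proof}
We mark with a prime the objects of~\eqref{eq:notation} and~\eqref{eq:diff} attached to $Q$, and write $D'_{ij}=D_{ij}\circ Q$. Since $c_a=c'_a$, Lemma~\ref{lem:diff} gives
\begin{equation}\label{eq:compare}
\alpha_a+\sum_{i=1}^nw_{ai}\,\omega(u_{ai})=\alpha'_a+\sum_{j=1}^mw'_{aj}\,\omega(u'_{aj}),\qquad0\le a\le r .
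\end{equation}
Let $E'$ be the $K$-span of the $\dd D'_{ij}$. The vector $D'$ takes values in a semi-algebraic set of dimension at most $r$, so any $r+1$ of its coordinates are algebraically dependent over $\R$. Hence $\dim E'\le r$. We prove the following assertions in turn:
\begin{enumerate}
\item[(i)] $m=n$, and the $u_{ai}$ and the $u'_{aj}$ are bases of the same $\Q$-subspace of $\cO/\R$;
\item[(ii)] for each $a$, the vector $w'_a$ is a permutation of $w_a$;
\item[(iii)] all $D'_{ij}$ belong to $K_0$;
\item[(iv)] after a relabelling of $Q$, we have $D'_{ij}=D_{ij}$ for all $i<j$.
\end{enumerate}

\medskip\noindent\textbf{Proof of assertion (i).}
The $r+1$ forms $\alpha'_a$ lie in $E'$, so they satisfy a non-trivial relation $\sum_as_a\alpha'_a=0$. By~\eqref{eq:compare}, $\operatorname{ev}(\alpha_a)=\operatorname{ev}(\alpha'_a)$. As $\operatorname{ev}$ is injective on $H$, we also have $\sum_as_a\alpha_a=0$. Thus $s$ is the relation of Proposition~\ref{prop:stress}.

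Multiply~\eqref{eq:compare} by $s_a$ and sum over $a$. Only the terms in $\omega$ remain, and Lemma~\ref{lem:ax} gives
\begin{equation}\label{eq:tensor}
\sum_{a,i}s_aw_{ai}\otimes u_{ai}=\sum_{a,j}s_aw'_{aj}\otimes u'_{aj}
\qquad\text{in }K\otimes_\Q(\cO/\R).
\end{equation}
The $s_aw_{ai}$ are linearly independent over $\Q$. For each $(a,i)$, choose a $\Q$-linear map $K\to\Q$ that is $1$ on $s_aw_{ai}$ and $0$ on the others. Applying it to the first factor of~\eqref{eq:tensor} shows that $u_{ai}$ is, modulo constants, a rational combination of the $u'_{bj}$. There are $(r+1)n$ independent elements $u_{ai}$, and only $(r+1)m\le(r+1)n$ elements $u'_{bj}$. This proves (i).

\medskip\noindent\textbf{Proof of assertion (ii).}
By (i), each $w'_{aj}$ is a positive constant times a monomial in the $w_{bi}$ with rational exponents, and these monomials are distinct. Distinct monomials are linearly independent over $\R$, because for every integer $q\geq1$ the roots $w_{bi}^{1/q}$ are algebraically independent. The two sides of
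\[
\sum_iw_{ai}=c_a=\sum_jw'_{aj}
\]
therefore consist of the same terms.

\medskip\noindent\textbf{Proof of assertion (iii).}
By (ii), the two sums in~\eqref{eq:compare} are equal, so $\alpha_a=\alpha'_a\in E'$ for all $a$. The $\alpha_a$ span $E$ by Proposition~\ref{prop:stress}. Hence $E\subseteq E'$, and comparing dimensions gives $E'=E\subseteq H$. Thus $\dd D'_{ij}\in H$, which means that $D'_{ij}\in K_0$.

\medskip\noindent\textbf{Proof of assertion (iv).}
Relabel $Q=(q_1,\dots,q_n)$ so that $w'_0=w_0$. Taking logarithms gives $|x'_0-q_i|^2=|x_0-p_i|^2$ for all $i$. The points $x_0$ and $x'_0$ are the means of $P$ and $Q$ for the same weights. The second identity of~\eqref{eq:gram} therefore yields
\[
\sum_{i<j}w_{0i}w_{0j}\,(D'_{ij}-D_{ij})=0 .
\]
By (iii) this is a polynomial relation over $K_0$ among the $w_{0i}$. Its coefficients vanish by Proposition~\ref{prop:indep}.
\end{proof}

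\subsection{Generic rank and generic injectivity}

\begin{theorem}[Inverse theorem]\label{thm:main}
Let $P:\M\to(\R^d)^n$ be an admissible family with $r$ degrees of freedom, let $\cQ$ be a comparison class, and let $T\subset(0,\infty)$ be finite and non-empty. There is an open generic set $\M^\circ\subseteq\M$ with the following properties. Let $\theta\in\M^\circ$, and let $N$ be the number of endpoints of $B_T(P(\theta))$.
\begin{enumerate}
\item[(i)] Each $g_{P(\theta),t}$, $t\in T$, is Morse with distinct critical values. The endpoints form an analytic local lift $\tilde B$ of $B_T\circ P$, with values in $\R^N$. Its differential has rank $\min(N,r)$, and any $\min(N,r)$ of its coordinates have independent differentials.
\item[(ii)] If $N\le r$, then the fiber
\[
\big\{D(P(\theta')):\theta'\in\M,\ B_T(P(\theta'))=B_T(P(\theta))\big\}
\]
has Hausdorff dimension $r-N$. It is finite if $N=r$.
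\item[(iii)] If $Q\in\cQ$, and $B_T(Q)$ has $r+1$ endpoints in common with $B_T(P(\theta))$, then $Q$ is congruent to $P(\theta)$. In particular, if $N>r$, then $B_T(P(\theta))$ determines $P(\theta)$ up to congruence among the clouds of $\cQ$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $l\le r$ and $\tau=(t_1,\dots,t_l)\in T^l$, let $Y_\tau$ be the set of all $(D(P(\theta')),v_1,\dots,v_l)$ such that each $v_a$ is a critical value of $g_{P(\theta'),t_a}$. Critical values depend only on squared distances, so the definable set $Y_\tau$ has finite fibers over $D(P(\M))$. Hence $\dim Y_\tau\le r$. Let $Z_\tau\subseteq\R^l$ be the set of $v$ over which the fiber of $Y_\tau$ has dimension greater than $r-l$. It is definable, and $\dim Z_\tau<l$.

Call $(t,x)\in T\times\R^d$ a \emph{critical pair} at $\theta$ if $x$ is a critical point of $g_{P(\theta),t}$. Its \emph{value} is $g_{P(\theta),t}(x)$, and its \emph{covector} is $\sum_{i<j}\bar w_i\bar w_j\nabla D_{ij}(\theta)$, with the weights taken at $x$. By Lemma~\ref{lem:diff}, along a critical branch the covector is the differential of the value. Consider the following conditions on $\theta$.
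\begin{enumerate}
\item[(a)] Some critical pair is degenerate, or two distinct critical pairs with the same $t$ have the same value.
\item[(b)] Some $l\le r$ distinct critical pairs have linearly dependent covectors.
\item[(c)] Some $l\le r$ distinct critical pairs have their vector of values in the corresponding $Z_\tau$.
\item[(d)] There are $r+1$ distinct critical pairs $(t_a,x_a)$, a cloud $Q\in\cQ$ not congruent to $P(\theta)$, and critical points $x'_a$ of $g_{Q,t_a}$, with $g_{Q,t_a}(x'_a)=g_{P(\theta),t_a}(x_a)$ for all $a$.
\end{enumerate}
Each condition says that $\theta$ lies in the projection of one of finitely many definable sets. By Lemma~\ref{lem:alternative}, it fails for generic $\theta$ unless it holds on some open set $U$ with witnesses that are analytic in $\theta$. The critical pairs are then critical branches. This is excluded by Corollary~\ref{cor:morse} for (a), and by Theorem~\ref{thm:rigid} for (d). By Proposition~\ref{prop:stress} and the injectivity of $\operatorname{ev}$ on $H$, the values of $l\le r$ distinct branches define a map $U\to\R^l$ that is a submersion somewhere. This excludes (b) and (c).

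Let $\M^\circ$ be an open generic set on which (a)--(d) fail and $D\circ P$ has rank $r$. All covectors at $\theta$ lie in the $r$-dimensional span of the $\nabla D_{ij}(\theta)$. So (i) follows from Lemma~\ref{lem:lift} and the failure of (a) and (b). Statement (iii) follows from the failure of (d), since the endpoints of any cloud are critical values.

For (ii), the failure of (c) places the fiber inside a definable set of dimension at most $r-N$, which is finite if $N=r$. Conversely, the level set of $\tilde B$ through $\theta$ is locally a submanifold of codimension $N$, on which the barcodes are constant. Its tangent spaces contain the kernel of the differential of $D\circ P$, which has codimension $r$. The restriction of $D\circ P$ to this submanifold thus has constant rank $r-N$.
\end{proof}

\begin{remark}[$r$ endpoints do not suffice]
Take $d=1$ and $n=4$, so that $r=3$. For large $t$, the maximum of $g_{P,t}$ on a gap of length $\ell$ between consecutive points is a death in degree $0$. It is continuous in $P$, and within $(\log4)/t$ of $\ell^2/4$. By Brouwer's theorem, every cloud with successive gaps close enough to $(1,2,3)$ shares these three endpoints with a cloud whose gaps are close to $(2,1,3)$. The two clouds are not congruent.
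\end{remark}

\section{The case of small bandwidths}\label{sec:small}

Theorem~\ref{thm:main} reduces identifiability to counting critical points. We now do this count in two settings.

\subsection{Generic point clouds}

\begin{theorem}[Degree-$0$ barcodes]\label{thm:small}
Let $n\ge3$, and let $S\subset(0,\infty)$ be a set with $\lceil d/2\rceil$ elements. For generic $P\in(\R^d)^n$ there is $t_0$ such that the following holds for all $t\ge t_0$. If $Q$ is a cloud in $\R^d$ with any number of points, and $g_{Q,st}$ and $g_{P,st}$ have the same degree-$0$ barcode for each $s\in S$, then $Q$ is congruent to $P$.

In particular, a generic planar cloud is determined among all finite planar clouds by one degree-$0$ barcode, at any sufficiently small bandwidth.
\end{theorem}

We first show that the number of points can be read from the barcode.

\begin{lemma}\label{lem:count}
There is $\varepsilon_d>0$, depending only on $d$, such that if $Q\in(\R^d)^m$ and $\max f_{Q,t}\le1+\varepsilon_d$, then $1/2$ is a regular value of $f_{Q,t}$ and $\{f_{Q,t}\ge1/2\}$ has exactly $m$ components.
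\end{lemma}

\begin{proof}
Rescale so that $t=1$. Evaluating $f=f_{Q,1}$ at the points of $Q$ shows that they are at least $R=\sqrt{\log(1/\varepsilon_d)}$ apart. By a packing bound, the sum of the terms of $f(x)$ with $|x-q_j|\ge R/2$ tends to zero as $R\to\infty$, uniformly in $x$ and $Q$. The same holds for their first two derivatives. So for small $\varepsilon_d$, the closed unit balls around the $q_j$ are disjoint, $\log f$ is strictly concave on each, and $f<1/2$ outside their interiors. As $f(q_j)\ge1$, each ball contains exactly one component and no critical point of value $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take $\M=\cQ=(\R^d)^n$. The set of $(P,t)$ for which condition (a) or (d) in the proof of Theorem~\ref{thm:main} holds, with $T=tS$, is definable. Its slice at each $t$ has measure zero. By Fubini's theorem and o-minimality, its slice at almost every $P$ is finite. The remaining clouds form a definable null set. So for generic $P$, both conditions fail for all large $t$.

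Fix such a $P$, with distinct points. The degree-$0$ barcode of $\rho_P$ has $n$ intervals of positive length. By~\eqref{eq:basic} and stability, that of $g_{P,st}$ has at least $n$ intervals for large $t$, exactly one of them infinite. It thus has at least $2n-1$ finite endpoints, and they are distinct because (a) fails. With $q=\min(d,n-1)$, the number of endpoints shared by $P$ and $Q$ is therefore at least
\[
\frac d2(2n-1)\ge nq-\frac q2>nq-\binom{q+1}{2}=r .
\]
Finally, $\max f_{P,st}\to1$ as $t\to\infty$. The degree-$0$ barcode determines this maximum, and the number of components of the superlevel set at each regular value. Lemma~\ref{lem:count}, applied to $P$ and to $Q$, shows that $Q$ has $n$ points. Since (d) fails, $Q$ is congruent to $P$.
\end{proof}

\begin{remark}[Number of bandwidths]
Fix $T$ with $|T|<d/2$. For a generic collinear cloud, each $g_{P,t}$ is Morse, by Theorem~\ref{thm:main} applied to a line. It has at most $2n-1$ critical points, as these are zeros of a sum of $n$ exponentials with affine coefficients. Nearby clouds have the same number of critical points, so they satisfy $N\le(d-1)(2n-1)/2<r$ when $n$ is large. Hence no fixed set of fewer than $d/2$ bandwidths determines almost every large cloud.
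\end{remark}

\subsection{Random samples}

Random samples have more critical points than nearly collinear clouds, and one bandwidth suffices in every dimension.

\begin{theorem}[Random samples]\label{thm:random}
Let $X\subseteq\R^d$ be a connected Nash submanifold of dimension $k\ge1$, for instance $X=\R^d$. Let $\mu$ be a probability measure with a density with respect to the volume of $X$. There are constants $C,c,n_0>0$ with the following property. Let $n\ge n_0$ and $t\ge Cn^{2/k}$, and let $P$ consist of $n$ independent points of law $\mu$. With probability at least $1-e^{-cn}$, every $Q\in X^n$ with $B_t(Q)=B_t(P)$ is congruent to $P$.
\end{theorem}

The proof uses the following count, which is established in Appendix~\ref{app}.

\begin{proposition}\label{prop:many}
For every $\eta>0$ there are $C,c,n_0>0$ such that, for $n\ge n_0$, with probability at least $1-e^{-cn}$, the function $g_{P,t}$ has at least $(1+2^{k-1}-\eta)n$ critical points for all $t\ge Cn^{2/k}$.
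\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Apply Theorem~\ref{thm:main} with $\M=\cQ=X^n$ and $T=\{t\}$. The sample lies in $\M^\circ$ almost surely, and then $N$ is its number of critical points. Proposition~\ref{prop:many} with $\eta=1/2$ gives $N>2^{k-1}n\ge kn\ge r$ with the stated probability.
\end{proof}

\section{Application to point cloud inference}\label{sec:inference}

\subsection{Stability and local convergence}

Fix $T$ and $n\ge3$, and take $\M=(\R^d)^n$. Let $\operatorname{dist}(P,Q)$ be the least Euclidean distance in $\R^{nd}$ from $P$ to a cloud congruent to $Q$. Given the observed barcodes $B_T(P)$, let $\cL(Q)$ be the sum of the squared $2$-Wasserstein distances between the components of $B_T(Q)$ and $B_T(P)$, for the Euclidean ground metric.

\begin{proposition}\label{prop:inference}
For generic $P$, the following statements hold.
\begin{enumerate}
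\item[(i)] Gradient descent on $\cL$, with a small enough constant step and started close enough to $P$, converges at a linear rate to a cloud with barcodes $B_T(P)$.
\item[(ii)] If $N>r$, there is a constant $C_P$ such that
\[
\operatorname{dist}(P,Q)\le C_P\,d_\infty\big(B_T(P),B_T(Q)\big)\qquad\text{for all }Q\in(\R^d)^n .
\]
In particular, the global minimizers of $\cL$ are exactly the clouds congruent to $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P\in\M^\circ$ have an affine span of maximal dimension. Its endpoints are distinct. For $Q$ near $P$, the optimal matchings therefore follow the lift, and
\[
\cL(Q)=|\tilde B(Q)-\tilde B(P)|^2,\qquad d_\infty(B_T(P),B_T(Q))=\|\tilde B(Q)-\tilde B(P)\|_\infty .
\]

(i) The lift has constant rank, so it maps a neighborhood of $P$ onto a submanifold of $\R^N$, and the non-zero singular values of its differential are bounded below near $P$. The angle between the chord $\tilde B(Q)-\tilde B(P)$ and the tangent space at $\tilde B(Q)$ tends to zero as $Q\to P$. Hence $|\nabla\cL|^2$ is bounded above and below by positive multiples of $\cL$ near $P$. As $\cL$ is smooth there, each small gradient step multiplies $\cL$ by at most a fixed factor less than one, and has length $O(\sqrt{\cL})$. The iterates thus stay near $P$ and converge geometrically to a zero of $\cL$.

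(ii) Replace $Q$ by a congruent cloud closest to $P$. Then $Q-P$ is normal to the orbit of $P$ under isometries. The tangent space of this orbit has codimension $r$ and lies in the kernel of the differential of $\tilde B$, which has rank $r$. So the differential is injective on the normal space, and the inequality holds when $\operatorname{dist}(P,Q)$ is small.

A minimal spanning tree of $Q$ has an edge of length $\ell\ge\diam(Q)/n$, so the degree-$0$ barcode of $\rho_Q$ contains the interval $[0,\ell^2/4)$. By~\eqref{eq:basic} and stability,
\[
d_\infty(B_T(P),B_T(Q))\ge\frac{\diam(Q)^2}{8n^2}-C'
\]
for a constant $C'$ independent of $Q$. Since $\operatorname{dist}(P,Q)\le\sqrt n\,(\diam P+\diam Q)$, the inequality holds when $\operatorname{dist}(P,Q)$ is large. The remaining clouds form a compact set modulo congruence. On it, $d_\infty(B_T(P),B_T(Q))$ is continuous by Lemma~\ref{lem:lift} and positive by Theorem~\ref{thm:main}.
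\end{proof}

\subsection{Discussion: scope of the results}

We do not estimate $C_P$, and we give no efficient algorithm for global reconstruction. When the \v Cech barcode does not determine $P$, the constant must diverge as the bandwidths tend to zero, by~\eqref{eq:basic}. Bandwidths that smooth away most critical points fall under part (ii) of Theorem~\ref{thm:main}, where the barcode does not determine the cloud. In the borderline case $N=r$ we prove finiteness only. The proofs use the exponential form of the kernel, and we do not know whether the same threshold holds for algebraic kernels.

\appendix

\section{Critical points of random kernel densities}\label{app}

We find a critical point near most sample points and near the midpoints of most edges of the Gabriel graph. The count of $2^{k-1}n$ Gabriel edges is classical~\cite{Devroye}; we need a version with margins.

Fix $\delta>0$. For a set $I=\{i,j\}$ of one or two indices, put $z=(p_i+p_j)/2$ and $h=(p_i-p_j)/2$. Call $I$ a \emph{site}, with center $z$, if
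\begin{itemize}
\item either $i=j$ or $2\delta\le|h|\le1/\delta$, and
\item $|p_l-z|\ge|h|+4\delta$ for all $l\notin I$.
\end{itemize}
Centers of distinct sites are at least $2\delta$ apart. Indeed, suppose that $I\neq I'$ have $|z-z'|<2\delta$ and $|h'|\le|h|$. The points of $I'$ are then at distance less than $|h|+2\delta$ from $z$, so $I'\subsetneq I$. This gives $|z-z'|=|h|\ge2\delta$, a contradiction.

\begin{lemma}\label{lem:sites}
For all $\delta,\eta>0$ there is $t_0=t_0(\delta,\eta,d)$ with the following property. If a cloud $P$ of $n$ points has $G$ sites and $t\ge t_0$, then $g_{P,t}$ has at least $G-\eta n$ critical points.
\end{lemma}

\begin{proof}
Consider a site $I$, and take its center as the origin. For $|x|\le\delta$ and $l\notin I$, with $s_l=|p_l|$, we have
\[
|x-p_l|^2-|x-p_i|^2\ge(s_l-\delta)^2-(|h|+\delta)^2\ge2\delta s_l,
\]
so $\bar w_l\le e^{-2t\delta s_l}$. The weighted mean of the points of $I$ alone is $h\tanh(2t\langle x,h\rangle)$. By~\eqref{eq:basic},
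\[
\Big|\tfrac12\nabla g_{P,t}(x)-x+h\tanh(2t\langle x,h\rangle)\Big|\le\varepsilon_I:=\sum_{l\notin I}2s_le^{-2t\delta s_l}.
\]
Let $J$ be the reflection in $h^\perp$, and let $b$ be the length of the component of $x$ along $h$. If $h=0$, take $J$ to be the identity and $b=0$. For $|x|=\delta$ we have $|h|b\ge2b^2$. Using $y\tanh y\ge y-1$ for $y\ge0$, we get
\[
\big\langle\tfrac12J\nabla g_{P,t}(x),x\big\rangle
\ge\delta^2-2b^2+|h|b\tanh(2t|h|b)-\delta\varepsilon_I
\ge\delta^2-\frac1{2t}-\delta\varepsilon_I .
\]
If $t\ge\delta^{-2}$ and $\varepsilon_I<\delta/2$, this is positive. The field $J\nabla g_{P,t}$ then points outward on the sphere, and so vanishes in the open ball of radius $\delta$. These balls are disjoint for distinct sites.

It remains to count the sites with $\varepsilon_I\ge\delta/2$. Let $\psi(t)$ be the supremum of $\sum_{y\in Y}2|y|e^{-2t\delta|y|}$ over the $2\delta$-separated sets $Y\subseteq\{|y|\ge4\delta\}$. By a packing bound, $\psi(t)\to0$ as $t\to\infty$. Each point $p_l$ contributes at most $\psi(t)$ to $\sum_I\varepsilon_I$. So at most $2n\psi(t)/\delta$ sites have $\varepsilon_I\ge\delta/2$.
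\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
Multiplying the cloud by $n^{1/k}$ replaces $t$ by $tn^{-2/k}$. Let $G$ be the number of sites of the rescaled cloud. By Lemma~\ref{lem:sites}, applied with $\eta/3$, it suffices to find $\delta$ such that $G\ge(1+2^{k-1}-2\eta/3)n$ with probability at least $1-e^{-cn}$.

Let $\varphi$ be the density of $\mu$, and $\kappa$ the volume of the unit ball of $\R^k$. For $\mu$-almost every $x$, we have $0<\varphi(x)<\infty$ and $x$ is a Lebesgue point. At such a point the measures $\mu_{x,n}(A)=n\mu(x+n^{-1/k}A)$ converge vaguely to $\varphi(x)$ times Lebesgue measure on the tangent space $T_xX$. The limit gives no mass to spheres, so the masses of balls converge, locally uniformly in the center and the radius.

Condition on $p_1=x$. The probability that $\{1\}$ is a site tends to $e^{-\varphi(x)\kappa(4\delta)^k}$. Let $A_y$ be the open ball with center $y/2$ and radius $|y|/2+4\delta$. The expected number of $j\neq1$ such that $\{1,j\}$ is a site is
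\[
\frac{n-1}{n}\int_{4\delta\le|y|\le2/\delta}\Big(1-\frac{\mu_{x,n}(A_y)}{n}\Big)^{n-2}d\mu_{x,n}(y),
\]
which tends to
\[
\int_{y\in T_xX,\ 4\delta\le|y|\le2/\delta}\varphi(x)\,e^{-\varphi(x)\kappa(|y|/2+4\delta)^k}\,dy .
\]
As $\delta$ decreases to $0$, the two limits increase to $1$ and $2^k$ respectively. Each site with two indices is counted from both of them. By Fatou's lemma and monotone convergence, we can fix $\delta$ such that $\mathbb E\,G\ge(1+2^{k-1}-\eta/3)n$ for all large $n$.

Moving one point affects only sites whose centers lie within $1/\delta+4\delta$ of its old or new position. Centers are $2\delta$-separated both before and after the move, so $G$ changes by at most a constant depending on $\delta$ and $d$. The bounded differences inequality~\cite{McD} gives $\mathbb P(G\le\mathbb E\,G-\eta n/3)\le e^{-cn}$.
\end{proof}

\end{document}
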